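\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{empt}[theorem]{\!\!}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\act}{\mathrm{act}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
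\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title[Derived equivalence and zeta functions]{Zeta functions of derived equivalent varieties\\ with Albanese fibres of dimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that derived equivalent smooth projective varieties of any dimension over $\F_q$ have the same zeta function if the fibres of their Albanese maps have dimension at most $3$. The Albanese map may be combined with a pluricanonical or plurianticanonical map. If only the general fibre has dimension at most $3$, the numbers of rational points are congruent modulo $q$. Both results come from a comparison of the individual, possibly singular, fibres of an equivalence over a base. It uses a Hodge index theorem for cycles in a fibre, which is proved in an appendix.
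\end{abstract}

\maketitle

According to a conjecture of Orlov \cite{Or05}, the derived category of a smooth projective variety determines its rational motive. Over a finite field it should therefore determine the zeta function. This consequence was proved by Lieblich and Olsson for K3 surfaces \cite{LO15}, and by Honigs for surfaces and abelian varieties \cite{H15} and then for threefolds \cite{H18}. Over $\mathbb C$, the parallel statement for Hodge numbers is known for threefolds \cite{PS}, for fourfolds \cite{An}, and for fivefolds with trivial canonical bundle \cite{Ab26}. The last two results rest on the Hodge--Riemann relations.

In this paper the bound $3$ in Honigs's theorem is moved from the variety to the fibres of its Albanese map. Some larger fibres can be allowed. Call a morphism from an $n$-dimensional variety \emph{narrow} if, for every $e\ge4$, the locus in the target where the fibre has dimension at least $e$ is empty or has dimension at most $n+1-2e$. Morphisms with fibres of dimension at most $3$ are narrow, and so are semismall morphisms. For any $m\in\mathbb Z$ with $H^0(X,\omega_X^m)\ne0$, let
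\[
h_{X,m}\colon X\dashrightarrow \Alb(X)\times\PP H^0(X,\omega_X^m)
\]
be the product of the Albanese map and the map defined by $\omega_X^m$. (Over a finite field the Albanese torsor is trivial, by Lang's theorem.) Thus $h_{X,0}$ is the Albanese map.

\begin{thmA}
Let $X,Y/\F_q$ be derived equivalent smooth projective varieties of dimension $n$, and let $m$ be an integer with $H^0(X,\omega_X^m)\neq0$.
\begin{enumerate}
\item If $\omega_X^m$ is globally generated, and $h_{X,m}$ and $h_{Y,m}$ are narrow, then $\zeta(X)=\zeta(Y)$. In particular, $\zeta(X)=\zeta(Y)$ whenever all Albanese fibres of $X$ and $Y$ have dimension at most $3$.
\item If the image of $h_{X,m}$ has dimension at least $n-3$, then
\[
\#X(\F_{q^r})\equiv\#Y(\F_{q^r})\pmod{q^r}\qquad\text{for all }r\ge1.
\]
In particular, this holds if the Albanese dimension, the Kodaira dimension or the anticanonical Iitaka dimension of $X$ is at least $n-3$.
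\end{enumerate}
\end{thmA}

For $n=3$ and $m=0$ the hypothesis of (1) is automatic, and we recover \cite[Theorem A]{H18}. We do not prove the conjectured equality for all varieties. We also do not know whether the narrowness of $h_{Y,m}$ follows from that of $h_{X,m}$.

Theorem A is deduced from a refinement of the following statement about fibres.

\begin{thmB}
Let $X,Y/\F_q$ be smooth projective varieties with narrow morphisms to a projective variety $B$. Suppose there is an equivalence $D^b(X)\cong D^b(Y)$ whose kernel is set-theoretically supported on $X\times_BY$. Then $\zeta(X_b)=\zeta(Y_b)$ for every closed point $b\in B$.
\end{thmB}

The morphisms need not be flat or generically smooth, and the fibres may be reducible or nonreduced. The proof compares perverse direct images on $B$. The kernel identifies their sum up to Tate twists, and the relative hard Lefschetz theorem then reduces the problem to perverse degrees at least $2$. For a narrow morphism, those degrees are governed by $H^1$ of the generic fibre and by the divisors that are fibred in threefolds. We show that the equivalence preserves both.

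Several ideas are borrowed. Comparing Frobenius eigenvalues by hard Lefschetz is the method of \cite{H15,H18}. Lemma~\ref{datum} adapts the argument of Popa and Schnell \cite{PS}. Equivalences over the canonical and Albanese maps were studied by Toda \cite{To}, by Lieblich and Olsson \cite{LO22}, and by Caucci, Lombardi and Pareschi \cite{CP,CLP}, whose results on $h^{0,j}$ are complex relatives of Theorem A(2). The use of a line bundle whose transform has nonzero rank is due to Abuaf \cite{Ab17}. Lemma~\ref{comp} is a local, equivariant form of the signature argument reported by Antieau \cite{An} and developed in \cite{Ab26}.

\section{Background}

Let $k=\F_q$. Varieties are geometrically integral, equivalences are exact and $k$-linear, and functors on complexes are derived. Chow groups have rational coefficients. We write $H^*$ for geometric \'etale cohomology with coefficients in $\Ql$, where $\ell\nmid q$.

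Fix an equivalence $\Phi\colon D^b(X)\to D^b(Y)$ between smooth projective varieties.

\begin{theorem}[Orlov \cite{Or03}]
The functor $\Phi$ is isomorphic to $p_{Y*}(p_X^*(-)\otimes\cE)$ for an object $\cE\in D^b(X\times Y)$, unique up to isomorphism.
\end{theorem}

We use the following standard consequences \cite[Chapters 4--6]{Hu}. The varieties have the same dimension $n$, and $\cE\otimes p_X^*\omega_X\cong\cE\otimes p_Y^*\omega_Y$. The kernels of $\Phi$ and $\Phi^{-1}$ have the same support $Z\subset X\times Y$. Both projections from $Z$ are surjective with geometrically connected fibres.

\begin{definition}
A \emph{base} for $\Phi$ consists of dense open sets $U\subset X$, $V\subset Y$ and projective morphisms $f\colon U\to B$, $g\colon V\to B$ to a quasi-projective variety such that, as sets,
\[
Z\cap(U\times Y)=Z\cap(X\times V)\subset U\times_BV.
\]
\end{definition}

\begin{empt}\label{local}
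Let $B'\to B$ be \'etale, and let $U',V'$ be the pullbacks of $U,V$. Pull $\cE$ back to $U'\times V'$ and keep the summand supported on $U'\times_{B'}V'$. This operation commutes with convolution of kernels, so it gives an equivalence $D^b(U')\cong D^b(V')$, functorially in $B'$. Call its kernel $\cE'$.

Convolution identifies $\End(\cE')$ with the endomorphism ring of the structure sheaf of either diagonal. Hence
\[
H^0(U',\cO)\cong\End(\cE')\cong H^0(V',\cO).
\]
If $\lambda$ is a function on $B'$, then $f^*\lambda-g^*\lambda$ acts nilpotently on $\cE'$. It therefore acts by zero, since these rings are reduced. So the equivalence is linear over $\cO(B')$, and $R^0f_*\cO_U\cong R^0g_*\cO_V$. The spectrum of this algebra is again a base. We may thus assume that $B$ is normal and $R^0f_*\cO_U=\cO_B=R^0g_*\cO_V$, and we then call the base \emph{normalized}.
\end{empt}

\begin{empt}\label{groups}
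A complex $G$ on a smooth variety, supported on a closed set $W$, has a Mukai vector $v(G)=\ch^W(G)\sqrt{\td}\in\CH_*(W)$. By Riemann--Roch with supports \cite[Chapter 18]{Fu}, $v$ identifies the rational Grothendieck group of such complexes with $\CH_*(W)$, and it takes convolution to composition of correspondences. So $v(\cE)\in\CH_*(U\times_BV)$ induces isomorphisms, all denoted $\Phi$, between the following groups:
\begin{itemize}
\item the Chow groups of the preimages in $U'$ and $V'$ of a closed subset of $B'$;
\item in the limit, the Chow groups of the fibres over a point of $B$, or over the separable closure of its residue field;
\item the groups $H^*_{U_b}(U)$ and $H^*_{V_b}(V)$, for a closed point $b$.
\end{itemize}
The last isomorphism preserves parity, and it commutes with Frobenius once $H^{2i-1}$ and $H^{2i}$ are twisted by $(i)$.
\end{empt}

\begin{empt}
We use the Hodge index theorem in the following form \cite[\S6 and Appendix B]{Kl}. Let $L$ be ample on a projective variety of dimension $d\geq2$ over an algebraically closed field, and let $D$ be a $\Q$-Cartier divisor with $DL^{d-1}=0$. Then $D^2L^{d-2}\le0$, with equality only if $D$ is numerically trivial.
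\end{empt}

\section{Albanese Varieties}

An equivalence need not lie over the Albanese variety, as the Fourier transform of an abelian variety shows. This section isolates that phenomenon. Write $\cP$ for a normalized Poincar\'e bundle.

\begin{definition}
An \emph{abelian datum} for $\Phi$ consists of isogenous abelian varieties $A_X$, $A_Y$ acting on $X$, $Y$, and morphisms $\alpha_X\colon X\to A_X$, $\alpha_Y\colon Y\to A_Y$, subject to two conditions.
\begin{enumerate}
\item For some $N>0$, both morphisms satisfy $\alpha(t\cdot x)=Nt+\alpha(x)$.
\item There is an isogeny $\psi\colon\widehat A_X\to A_Y$ such that, for each $t\in\widehat A_X(\bar k)$, the functor $\Phi\circ(\alpha_X^*\cP_t\otimes-)\circ\Phi^{-1}$ is the tensor product with a line bundle followed by $\psi(t)_*$. The same holds with $X$ and $Y$ exchanged.
\end{enumerate}
We put $a=\dim A_X$. The \emph{trivial} datum has $a=0$.
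\end{definition}

By (2), $Z$ is stable under $A_X\times A_Y$. So for any base, $U$ and $V$ are stable and $f$ and $g$ are invariant.

\begin{lemma}\label{datum}
There are an abelian datum, an abelian variety $B_0$, and morphisms $f_0\colon X\to B_0$, $g_0\colon Y\to B_0$ with $Z\subset X\times_{B_0}Y$, such that $(f_0,\alpha_X)$ and $(g_0,\alpha_Y)$ are, up to translation, the Albanese maps followed by isogenies.
\end{lemma}

\begin{proof}
Put $P_X=\Pic^0(X)_\red$. By Rouquier's theorem \cite{Ro}, descended to $k$ in \cite[Appendix A]{H18}, conjugation by $\Phi$ is an isomorphism of algebraic groups
\[
\Aut^0(X)_\red\times P_X\cong\Aut^0(Y)_\red\times P_Y.
\]
Let $A_Y$ be the image of $P_X\to\Aut^0(Y)_\red$, and define $A_X$ symmetrically. The isomorphism identifies the reduced identity components of the kernels of $P_X\to A_Y$ and $P_Y\to A_X$. Call this abelian variety $R$. Let $B_0=\widehat R$, and let $f_0,g_0$ be induced by the inclusions of $R$ in $P_X,P_Y$.

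Put $\theta=f_0p_X-g_0p_Y$. Then $\cE\otimes\theta^*P\cong\cE$ for all $P\in R(\bar k)$. Let $C$ be a smooth projective curve mapping to $Z_{\bar k}$. Some cohomology sheaf of $\cE|_C$ has rank $r>0$, and taking its determinant shows that $\theta^*P^r$ is trivial on $C$ for all $P$. So $\theta$ is constant on $C$, and hence on the connected set $Z_{\bar k}$. After translating $g_0$ we have $Z\subset X\times_{B_0}Y$.

Since $Z$ is stable under $A_Y$, the morphism $g_0$ is $A_Y$-invariant. The homomorphism $A_Y\to\Alb(Y)$ has finite kernel by the Nishi--Matsumura theorem (\cite[Lemma 2.2]{PS}; see \cite[Appendix A]{H18} for positive characteristic). Its image lies in the kernel of $\Alb(Y)\to B_0$, whose reduced identity component is isogenous to $P_Y/R$, hence to $A_X$. So $\dim A_Y\le\dim A_X$. By symmetry equality holds, and $A_X$ and $A_Y$ are isogenous.

Choose a homomorphism $\Alb(X)\to A_X$ whose composite with $A_X\to\Alb(X)$ is $[N]$. This defines $\alpha_X$, and $\Alb(X)\to B_0\times A_X$ is an isogeny. Dually, $R\times\widehat A_X\to P_X$ is an isogeny, and hence so is $\widehat A_X\to A_Y$. Do the same for $Y$.
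\end{proof}

Fix an abelian datum and a base. The morphism $\alpha_X$ is flat, by homogeneity. Let $F_X=\alpha_X^{-1}(0)$, and let $\iota_X$ be multiplication by $[F_X]=\ch(\cO_{F_X})$. The action map $A_X\times F_X\to X$ is an $A_X[N]$-torsor. This has the following consequence.

\begin{empt}\label{transl}
Let $W$ be an irreducible $A_X$-stable closed subset of a geometric fibre of $f$. Then $W\cap F_X$ is nonempty of pure codimension $a$ in $W$, and its components are translates of one another. In particular they are algebraically equivalent in $W$.
\end{empt}

Let $T=\widehat A_X$ act on $Y$ through $\psi$. Write $\act,\pr\colon T\times Y\to Y$ for the action and the projection, and put $\sigma=\act_*\pr^*$. This operator lowers codimension by $a$ and is its own transpose. Call a class $w$ \emph{invariant} if $\act^*w=\pr^*w$. The Todd class is invariant, and so is every class in the image of $\sigma$.

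The map $\mu\colon T\times F_Y\to Y$ is the base change of the isogeny $N\psi$. So it is finite and flat, say of degree $\nu$. The projection formula gives
\begin{equation}\label{sis}
\sigma\iota_Yw=\nu w\qquad\text{for invariant }w.
\end{equation}

\begin{lemma}\label{conj}
There is a $\Q$-divisor $\Theta$ on $Y$ such that, on all the groups in \ref{groups},
\[
\Phi\,\iota_X\,\Phi^{-1}=(-1)^ae^{\Theta}\,\sigma\,e^{-\Theta}.
\]
\end{lemma}

\begin{proof}
Conjugating the family $\alpha_X^*\cP_t$ by $\cE$ gives a complex on $T\times Y\times Y$. Its restriction over each $t$ is a line bundle on the graph of $\psi(t)$, so it is a sheaf flat over $T$. Since $T$ is reduced, it is the direct image of a line bundle $\cQ$ on $T\times Y$ under $(t,y)\mapsto(t,y,ty)$. As $\cP$ is multiplicative in $t$, we have on $T\times T\times Y$
\[
\cQ_{(u+t,y)}\cong\cQ_{(u,ty)}\otimes\cQ_{(t,y)}.
\]
Restrict to $y\in F_Y$ and take norms along $1\times\mu$. The norm $M$ of $\cQ|_{T\times F_Y}$ along $\mu$ then satisfies $\act^*M\cong\cQ^{\nu}\otimes\pr^*M$. So $\Theta=c_1(M)/\nu$ satisfies $c_1(\cQ)=\act^*\Theta-\pr^*\Theta$.

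Now push forward along $T$. The direct image of $\cP$ on $A_X$ is the skyscraper sheaf at $0$, placed in degree $a$. So the conjugate by $\cE$ of the kernel of $\cO_{F_X}[-a]\otimes-$ is $(\pr,\act)_*\cQ$. The Mukai vector of the latter acts by $w\mapsto\act_*(e^{c_1(\cQ)}\pr^*w)=e^\Theta\sigma(e^{-\Theta}w)$.
\end{proof}

\section{Invariants of the Fibres}

Fix an abelian datum and a normalized base, and put $\bar n=n-a$. Let $\cC_X$ be the $A_X[N](\bar k)$-invariant summand of the direct image of $\Ql$ under $F_X\cap U\to B$. Translations act trivially on $H^*(A_X)$, so the K\"unneth formula for the torsor $A_X\times F_X\to X$ gives
\begin{equation}\label{kunneth}
Rf_*\Ql\cong R\Gamma(A_{X,\bar k},\Ql)\otimes\cC_X.
\end{equation}
Define $\cC_Y$ in the same way.

\begin{lemma}\label{tate}
The classes of $\cC_X$ and $\cC_Y$ in the Grothendieck group of mixed sheaves on $B$ agree modulo the relations $[\mathcal F]=[\mathcal F(1)]$.
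\end{lemma}

\begin{proof}
Let $b$ be a closed point, and extend $k$ so that $b$ is rational. By Lemma~\ref{conj} and \eqref{sis}, $\iota_Ye^{-\Theta}\Phi$ embeds $\iota_XH^*_{U_b}(U)$ in $\iota_YH^*_{V_b}(V)$. By symmetry this embedding is an isomorphism. Up to a Tate twist, its source is Poincar\'e dual to
\[
\iota_XH^*(U_b)=H^{2a}(A_X)\otimes\cH^*(\cC_X)_{\bar b}.
\]
So at every closed point $b$, the virtual multisets of Frobenius eigenvalues of $\cC_X$ and $\cC_Y$ agree modulo powers of $\#k(b)$.

Write $[\cC_X]-[\cC_Y]$ as a combination of pointwise pure lisse sheaves on strata, extended by zero. Replace each of them by its Tate twist of weight $0$ or $1$. All local traces of the resulting class vanish, so it is zero by Chebotarev's theorem \cite[1.1.2]{La}.
\end{proof}

The generic fibres $W$ of $f$ and $W'$ of $g$ are regular and geometrically irreducible over $K=k(B)$. They need not be smooth, so the theorem of Popa and Schnell does not apply to them.

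\begin{lemma}\label{hone}
If $d=\bar n-\dim B$ is at most $3$, then $H^1(W)\cong H^1(W')$ as representations of the Galois group of $K$.
\end{lemma}

\begin{proof}
We first find a line bundle $M$ on $W'$ such that $\Phi^{-1}(M)$ has nonzero rank. Choose $\xi\in K_0(W)_\Q$ with $v(\xi)=\iota_X(L^d)$, where $L$ is ample. This is a zero-cycle of positive degree. If no such $M$ exists, then $\chi(M,\Phi\xi)=0$ for every line bundle $M$. By Lemma~\ref{conj},
\[
\ch(\Phi\xi)\td=e^\Theta w
\]
for an invariant class $w=\sum w_i$, graded by codimension. By Riemann--Roch, $\deg(e^{\Theta-c_1(M)}w)=0$ for all $M$. So $w$ is orthogonal to every polynomial in divisors.

Numerically, $[F_Y]$ is a multiple of the $a$-th power of a divisor pulled back from $A_Y$. By \ref{transl}, $w$ is therefore orthogonal to polynomials in divisors of $W'$ on each geometric component of $F_Y\cap W'$. These components have dimension $d$. Thus $w_0=0$, and $w_1$ is numerically trivial on them, by the Hodge index theorem when $d\geq 2$. For $i\ge2$, a class of the complementary codimension $d-i\le1$ is a divisor or a constant. Hence $\deg(\iota_Yw\cdot y)=0$ for all $y\in\CH(W')$. By \eqref{sis},
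\[
\nu\deg(w\cdot y)=\deg(\iota_Yw\cdot\sigma y)=0.
\]
So $\Phi\xi$ is numerically trivial. This contradicts $\chi(\Phi\cO_W,\Phi\xi)>0$.

Fix $M$ such that $G=\Phi^{-1}(M)$ has rank $r\ne0$. By \ref{local}, $\Phi$ induces a $K$-linear equivalence $D^b(W)\cong D^b(W')$. An equivalence between categories of perfect complexes on integral projective $K$-schemes is given by a kernel on their product \cite[Corollary 9.13]{LuO}. This kernel gives equivalences of perfect complexes over every affine $K$-scheme, compatibly with pullback. Indeed, by flat base change it still takes a compact generator to a compact generator and preserves its Ext algebra.

Let $\mathbf P=\Pic^0(W_{\bar K})_\red$ and $\mathbf P'=\Pic^0(W'_{\bar K})_\red$. We obtain Galois-equivariant morphisms of pointed varieties
\begin{align*}
u\colon\mathbf P\to\mathbf P',&\qquad P\mapsto\det\Phi(G\otimes P)\otimes M^{-1},\\
u'\colon\mathbf P'\to\mathbf P,&\qquad Q\mapsto\det\Phi^{-1}(M\otimes Q)\otimes(\det G)^{-1}.
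\end{align*}
For $P$ near the origin, $\Phi(G\otimes P)$ is a line bundle, and then $u'u(P)=P^r$. So $u'u=[r]$ everywhere.

A pointed morphism from a smooth connected group to a semiabelian variety is a homomorphism \cite[\S5.4]{Br}. Thus $u$ and $u'$ induce homomorphisms between the maximal semiabelian quotients, with composite $[r]$. These quotients have the same rational $\ell$-adic Tate modules as $\mathbf P$ and $\mathbf P'$. By the Kummer sequence, $H^1(W)$ embeds equivariantly in $H^1(W')$. Symmetry finishes the proof.
\end{proof}

\begin{lemma}\label{comp}
Let $s\in B$ be a nongeneric point whose closure has dimension $\bar n-4$. The $(a+3)$-dimensional components of $U_{\bar s}$ and of $V_{\bar s}$ define isomorphic rational permutation representations of the Galois group of $k(s)$.
\end{lemma}

\begin{proof}
Let $R$ be the strict henselization of $\cO_{B,s}$, with closed point $o$ and residue field $\kappa$. The scheme $U_R$ is regular of dimension $a+4$. Grade $C_X=\CH_*(U_o)$ by codimension in $U_R$. Then $C^0_X=0$, and $C^1_X$ is the permutation representation in question. Let $x^\vee=\sum(-1)^ix_i$, and put
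\[
\langle x,y\rangle=\deg(x^\vee y),\qquad
\beta_X(x,y)=\langle x,\iota_Xy\rangle=\deg\bigl([F_X](x_2y_2-x_1y_3-x_3y_1)\bigr).
\]

\emph{Step 1: comparison of $\beta_X$ and $\beta_Y$.} For complexes supported on $U_o$, Riemann--Roch gives
\[
\sum_i(-1)^i\operatorname{length}_R\Ext^i(G,G')=\langle v(G),e^{c_1(X)/2}v(G')\rangle.
\]
The equivalence preserves the left side. It also intertwines the unipotent operators $e^{c_1(X)}$ and $e^{c_1(Y)}$, and hence their square roots. So $\Phi\colon C_X\to C_Y$ is a Galois-equivariant isometry for $\langle\ ,\ \rangle$. Put $x'=e^{-\Theta}\Phi x$ and $y'=e^{-\Theta}\Phi y$. By \eqref{sis} and Lemma~\ref{conj},
\begin{equation}\label{simil}
\beta_Y(\sigma x',\sigma y')=(-1)^a\langle x',\sigma\iota_Y\sigma y'\rangle=(-1)^a\nu\langle x',\sigma y'\rangle=\nu\,\beta_X(x,y).
\end{equation}

\emph{Step 2: divisors.} Let $L$ be ample on $X$, and put $b(D,D')=\deg([F_X]L^2DD')$. Let $D_1,\dots,D_c$ be the basis of components of $C^1_X$. For $t\ne0$ in the maximal ideal of $R$, write $\operatorname{div}(t)=\sum_{i\geq1} m_iD_i+D_0$, where $D_0$ has no component in $U_o$. This divisor is connected, and $D_0=0$ exactly when $\dim R=1$. By \ref{transl}, $b(D_i,D_j)\ge0$ for $i\ne j$, with strict inequality when the two divisors meet. Set $m_0=1$ and $c_0=0$. Since $b(D_i,\operatorname{div}t)=0$ for $i\geq1$, a divisor $D=\sum c_im_iD_i$ satisfies
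\[
b(D,D)=-\sum_{0\le i<j}m_im_j(c_i-c_j)^2\,b(D_i,D_j).
\]
If $\dim R\ge2$, then $b$ is negative definite on $\Lambda_X:=C^1_X$. If $\dim R=1$, it is negative definite on a Galois-stable complement $\Lambda_X$ of the invariant line $\Q\operatorname{div}(t)$, and this line lies in the radical of $\beta_X$. It suffices to prove $\Lambda_X\cong\Lambda_Y$.

\emph{Step 3: a maximal negative subspace.} The subspace
\[
C_X^-=\{LD+(1-L^2)D' : D,D'\in\Lambda_X\}\cong\Lambda_X\oplus\Lambda_X
\]
is negative definite, because the square of such an element is $b(D,D)+2b(D',D')$. We claim that its orthogonal complement is positive semidefinite.

Let $x$ lie in the complement. We may assume $x_1\in\Lambda_X$. Orthogonality to $(1-L^2)x_1$ gives $\deg([F_X]x_1x_3)=b(x_1,x_1)\le0$. Also $\deg([F_X]x_2LD_i)=0$ for $1\leq i\leq c$. It remains to show $\deg([F_X]x_2^2)\ge0$.

After scaling, $x_2$ is the localized $\ch_2$ of a complex $G$ supported on $U_o$. Lift a separating transcendence basis of $k(s)/k$ to $\cO_{B,s}$. This presents $R$ as the henselization of an affine $\kappa$-scheme $C$ of finite type at a rational point $o$. Passing to an \'etale neighbourhood, we may assume that $G$ is defined on $U\times_BC$ and supported over $o$. The scheme $(F_X\cap U)\times_BC_{\bar\kappa}$ has pure dimension $4$. By \ref{transl}, $x_2L$ has degree zero on each three-dimensional component of its fibre over $o$. Applying Theorem~\ref{index} to each of its irreducible components proves the claim.

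By \eqref{simil}, $\sigma e^{-\Theta}\Phi$ embeds $C^-_X$ as a negative definite subspace of $C_Y$. By the claim for $Y$, orthogonal projection to $C_Y^-$ is injective on this subspace. So $\Lambda_X^{\oplus2}$ embeds equivariantly in $\Lambda_Y^{\oplus2}$. By symmetry and semisimplicity, $\Lambda_X\cong\Lambda_Y$.
\end{proof}

\section{Zeta Functions}

Theorem B is the case of the next proposition in which $U=X$ and the abelian datum is trivial.

\begin{prop}\label{main}
Fix a base and an abelian datum for $\Phi$. If $(f,\alpha_X)\colon U\to B\times A_X$ and $(g,\alpha_Y)\colon V\to B\times A_Y$ are narrow, then $\zeta(U_b)=\zeta(V_b)$ for every closed point $b\in B$.
\end{prop}

\begin{proof}
We may assume that the base is normalized. The fibres of $(f,\alpha_X)$ are translates of the fibres $F_{X,b}$. So narrowness says that
\begin{equation}\label{narrow}
\dim\{b:\dim F_{X,b}\ge e\}\le\bar n+1-2e\qquad(e\ge4)
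\end{equation}
whenever this locus is nonempty. In particular $d=\bar n-\dim B\le3$.

Put $P_X^i={}^p\cH^i(\cC_X[\bar n])$. By \eqref{kunneth}, $\cC_X$ is a summand of $Rf_*\Ql$, so it is pure of weight zero. By \cite[\S\S5.3--5.4]{BBD}, $P^i_X$ is pure of weight $\bar n+i$. Over $\bar k$ it is semisimple, and $\cC_X[\bar n]$ is the sum of the $P_X^i[-i]$. In the Grothendieck group, \eqref{kunneth} gives
\[
\sum_i[{}^p\cH^i(Rf_*\Ql[n])]\,t^i=\Bigl(\sum_j[H^j(A_X)]\,t^{j-a}\Bigr)\Bigl(\sum_i[P_X^i]\,t^i\Bigr).
\]
By the relative hard Lefschetz theorem \cite[5.4.10]{BBD}, the left side and the first factor are fixed by $[P]t^i\mapsto[P(i)]t^{-i}$. The first factor has lowest coefficient $1$, so it can be cancelled. Hence
\begin{equation}\label{HL}
[P^{-i}_X]=[P^i_X(i)].
\end{equation}

We first show that $[P^i_X]=[P^i_Y]$ for $i\ge2$. The constituents of $P_X^{-i}$ with support $B$ are determined by the generic stalk of $\cH^{d-i}(\cC_X)$, and $d-i\le1$. In degree zero this stalk is $\Ql$. In degree one its class is $[H^1(W)]-[H^1(A_X)]$. By Lemma~\ref{hone} and \eqref{HL}, $P^i_X$ and $P_Y^i$ have the same constituents with support $B$.

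Suppose that a constituent of $P^i_X$, with $i\ge2$, has support $S\ne B$. Let $s$ be the generic point of $S$, and put $e=\dim F_{X,s}$. The constituent contributes to $\cH^{\bar n+i-\dim S}(\cC_X)_{\bar s}$, and $f^{-1}(S)\ne U$. Therefore
\[
\bar n+i-\dim S\le2e,\qquad \dim S+e\le\bar n-1.
\]
The first inequality and \eqref{narrow} give $e\le3$. The two together give $i\le e-1$. So $i=2$, $e=3$ and $\dim S=\bar n-4$. The same holds for $Y$, and in particular $[P^i_X]=[P^i_Y]$ for $i\ge3$.

Now let $S\ne B$ be any irreducible closed subset of dimension $\bar n-4$, with generic point $s$. Then
\[
[\cH^6(\cC_X)_{\bar s}]=\sum_{i\ge2}[\cH^{2-i-\dim S}(P^i_X)_{\bar s}],
\]
because the terms with $i<2$ vanish by perversity. By \eqref{kunneth}, the left side is the permutation representation on the $(a+3)$-dimensional components of $U_{\bar s}$, twisted by $(-3)$. By Lemma~\ref{comp} it is the same for $X$ and $Y$. So are the terms with $i\ge3$. The remaining term determines the constituents of $P_X^2$ with support $S$. Thus $[P^2_X]=[P^2_Y]$.

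Finally, fix an orbit of simple perverse sheaves under Tate twist. Let $\mu_i(X)$ be the number of constituents of $P^i_X$ in this orbit. By purity, at most one member of the orbit occurs in each $P^i_X$, and it occurs only for $i$ of one fixed parity. So Lemma~\ref{tate} gives $\sum_i\mu_i(X)=\sum_i\mu_i(Y)$. We have $\mu_i=\mu_{-i}$ by \eqref{HL}, and $\mu_i(X)=\mu_i(Y)$ for $|i|\ge2$. What remains of the sum is either $\mu_0$ or $2\mu_1$. Hence $[P_X^i]=[P_Y^i]$ for all $i$.

Since $A_X$ and $A_Y$ are isogenous, \eqref{kunneth} gives $[Rf_*\Ql]=[Rg_*\Ql]$. The proposition follows from the trace formula.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take the abelian datum and the morphisms $f_0,g_0$ of Lemma~\ref{datum}. There are isomorphisms
\[
H^0(X,\omega_X^m)\cong\Hom(\cE,\cE\otimes p_X^*\omega_X^m)\cong\Hom(\cE,\cE\otimes p_Y^*\omega_Y^m)\cong H^0(Y,\omega_Y^m).
\]
Restrict them to the derived fibre of $\cE$ at a geometric point $(x,y)$ of $Z$, which is nonzero. We see that a section vanishes at $x$ exactly when the corresponding section vanishes at $y$. So the base loci correspond under $Z$. Away from them, the maps $\phi_X,\phi_Y$ defined by $\omega^m$ satisfy $\phi_X(x)=\phi_Y(y)$.

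(1) Here both base loci are empty, and $f=(f_0,\phi_X)$, $g=(g_0,\phi_Y)$ form a base. The morphisms $(f,\alpha_X)$ and $(g,\alpha_Y)$ are $h_{X,m}$ and $h_{Y,m}$ followed by finite morphisms, so they are narrow. Apply Proposition~\ref{main} and sum the point counts over $B$.

(2) The connected closed sets $Z^y=\{x:(x,y)\in Z\}$ form a proper family covering $X$. Consider the equivalence relation given by chains of these sets. By the quotient theorem for such families on normal proper varieties \cite[IV.4.16]{Ko}, there are a dense open set $U\subset X$ and a proper surjection $f\colon U\to B$ whose geometric fibres are equivalence classes. After Stein factorization, the function field of $B$ consists of the functions constant on general classes. So we may take $f$ to be defined over $k$, and $B$ to be affine.

Let $V$ be the open set of $y$ with $Z^y\subset U$. The image of $Z\cap(U\times V)$ in $B\times V$ is proper over $B$, and it is finite and universally bijective over $V$. Since $V$ is normal, this image becomes the graph of a proper morphism $g\colon V\to B$ after we compose $f$ with a power of Frobenius. We have constructed a base.

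The maps $f_0$ and $\phi_X$ are constant on general fibres of $f$. So a general fibre of $(f,\alpha_X)$ lies in finitely many fibres of $h_{X,m}$, and $\dim B\ge\bar n-3$. After shrinking $B$, all fibres of $(f,\alpha_X)$ and $(g,\alpha_Y)$ have dimension at most $3$. Proposition~\ref{main} gives $\zeta(U)=\zeta(V)$.

For a smooth equidimensional scheme $S$, let $t_r(S)$ be the alternating trace of the $r$-th power of Frobenius on $H^*(S)$. By Poincar\'e duality it is determined by $\zeta(S)$ and $\dim S$, so $t_r(U)=t_r(V)$. It is also an algebraic integer, since $q^{\dim S}/\lambda$ is integral for every Frobenius eigenvalue $\lambda$ on $H^*_c(S)$ \cite[\S3.3]{De}. Stratify $X\setminus U$ by smooth schemes $S_j$ of pure codimension $c_j\ge1$. The Gysin sequences give
\[
\#X(\F_{q^r})=t_r(U)+\sum_jq^{rc_j}t_r(S_j),
\]
and similarly for $Y$. So $(\#X(\F_{q^r})-\#Y(\F_{q^r}))/q^r$ is a rational algebraic integer, which proves the congruence.
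\end{proof}

As in \cite{Ba}, equality of point counts has a consequence over $\mathbb C$.

\begin{cor}
Derived equivalent smooth projective complex varieties, all of whose Albanese fibres have dimension at most $3$, have the same Hodge numbers.
\end{cor}

\begin{proof}
Spread out the varieties, the two inverse kernels and the Albanese maps over a finitely generated subring of $\mathbb C$, keeping the bound on the fibres. A map to an abelian variety factors through the Albanese map, so Theorem A(1) applies to every specialization to a finite field. Equality of all the resulting point counts implies equality of Hodge numbers \cite{Ka}.
\end{proof}

\appendix
\section{A Hodge index theorem for cycles in a fibre}

In this appendix the ground field is algebraically closed, of any characteristic.

\begin{theorem}\label{index}
Let $\rho\colon M\to C$ be a projective morphism from an integral fourfold to an affine scheme of finite type, and let $L$ be $\rho$-ample. Let $o\in C$ be a closed point with $M_o\ne M$. Let $z$ be the localized $\ch_2$ of a perfect complex supported on $M_o$. If $\deg(zL\cap[D])=0$ for every three-dimensional component $D$ of $M_o$, then $\deg(z^2\cap[M])\ge0$.
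\end{theorem}

We first treat a normal crossings fibre in a smooth fourfold. That case is essentially known: it is a form of the local Hodge index theorems of Bloch--Gillet--Soul\'e and K\"unnemann \cite{BGS,Ku}, and we give a direct proof by their method. The general case follows by an alteration and a limit argument.

\subsection{Preliminaries}

\begin{lemma}\label{snc}
Let $\sum m_iD_i$ be a fibre, with simple normal crossings support, of a morphism from a smooth projective fourfold $\widetilde M$ onto a smooth curve. Let $L$ be an ample $\Q$-divisor, and let $z$ be a $2$-cycle on the fibre with $zLD_i=0$ for all $i$. Then $z^2\ge0$.
\end{lemma}

\begin{proof}
Put $D_I=\bigcap_{i\in I}D_i$ and $m_I=\prod_{i\in I}m_i$, with $D_\emptyset=\widetilde M$. Let $C^j$ be the sum over $|I|=j$ of the rational cycle groups of the $D_I$ modulo numerical equivalence. Let $K^j\subset C^j$ be the part of codimension zero. Define $(x,y)=\sum m_I\deg(x_Iy_I)$.

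Let $\delta\colon C^j\to C^{j+1}$ be the alternating sum of restrictions. Its adjoint $\gamma$ is the alternating sum of the Gysin maps from $D_{I\cup\{i\}}$ to $D_I$, weighted by $m_i$. Both commute with $L$, and $\delta^2=0$. The operator $\delta\gamma+\gamma\delta$ is multiplication by $\sum m_iD_i$, so it vanishes on $C^j$ for $j\ge1$. Thus
\begin{equation}\label{anti}
(\gamma x,\gamma y)=-(\delta x,\delta y)\qquad(x,y\in C^j,\ j\ge1).
\end{equation}

Write $z=\gamma u$, where $u\in C^1$ consists of divisor classes, and put $w=\delta u$. Then $z^2=-(w,w)$. By \eqref{anti} and the hypothesis, the functional $c\mapsto(w,Lc)$ on $K^2$ vanishes on $\delta K^1$.

We claim that it vanishes on every $c\in K^2$ with $\delta c=0$. The form $(\cdot,L^2\cdot)$ is positive definite on $K^2$, so we may assume that $c$ is orthogonal to $\delta K^1$ for this form. Then the divisors $E=\gamma c$ satisfy $E_iL^2=0$ on each $D_i$. Moreover $(E,LE)=0$ by \eqref{anti}. The Hodge index theorem gives $E=0$, and so $(w,Lc)=(u,LE)=0$.

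The form $(\cdot,L\cdot)$ is positive definite on $K^3$. By the claim, there is $t\in\delta K^2$ with $(w,Lc)=(t,L\delta c)$ for all $c\in K^2$. Then $w'=w-\gamma t$ is orthogonal to $L$ on every component of every surface $D_{ij}$, so $(w',w')\le0$. Since $\delta w=0$ and $\delta t=0$, we have $(w,\gamma t)=(\gamma t,\gamma t)=0$. Therefore $z^2=-(w',w')\ge0$.
\end{proof}

\subsection{Proof of the index theorem}

\begin{proof}[Proof of Theorem \ref{index}]
Assume $M_o\ne\emptyset$. Use $\rho$ and a multiple of $L$ to embed $M$ in $\mathbb A^r\times\PP^s$. Replace $M$ by its closure in $\PP^r\times\PP^s$, and $L$ by $\cO(1,1)$. The complex extends by zero.

Let $t_0$ be a general quadric in $\PP^r$ through $o$, and let $t_1$ be a general quadric. Replace $M$ by the closure of the graph of $t_0/t_1$, and $L$ by $L\boxtimes\cO(1)$. Nothing changes near $M_o$, and now $M_o$ lies in the fibre over $0$ of a morphism $M\to\PP^1$. At most one component of this fibre meets $M_o$ without lying in it. This is clear if $\dim\rho(M)=1$, and otherwise it follows from Bertini's irreducibility theorem \cite[6.3]{Jo}. The class $zL$ has degree zero on the whole fibre, which is principal near $M_o$. So it has degree zero on every component.

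By de Jong's theorem \cite[4.1]{dJ} there is an alteration $\pi\colon\widetilde M\to M$, with $\widetilde M$ smooth and projective, on which the fibre has simple normal crossings support. Let $\widetilde M\to C'\to\PP^1$ be the Stein factorization. We may treat the fibres over $C'$ one at a time, so let $\sum m_iD_i$ be one of them. Keep the name $z$ for the part of the pullback of $z$ on this fibre, and $L$ for $\pi^*L$. By the projection formula, $zLD_i=0$ for all $i$, and $z$ is orthogonal to every surface in the fibre that $\pi$ contracts. We must show $z^2\ge0$, although $L$ is now only nef.

Let $A$ be ample on $\widetilde M$. For $D=\sum c_im_iD_i$, put
\[
\lambda(D)=zAD,\qquad Q(D)=-D^2LA=\sum_{i<j}m_im_j(c_i-c_j)^2\,LAD_{ij}\ge0.
\]
We claim that $Q(D)=0$ implies $\lambda(D)=0$. If $Q(D)=0$, then $c_i=c_j$ whenever $\pi(D_{ij})$ has positive dimension. Let $\widetilde M\to M'\to M$ be the Stein factorization of $\pi$. The image of our fibre is a connected Cartier divisor in the normal fourfold $M'$. By Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA2}, it stays connected after finitely many points are removed, and so does its preimage in $\widetilde M$. Remove the points to which components of the $D_i$ or $D_{ij}$ are contracted. It follows that $c_i$ has the same value for all $D_i$ not contracted to points. Subtracting a multiple of the fibre does not change $\lambda(D)$, so we may assume that this value is zero. Then $AD$ is a combination of contracted surfaces, and $\lambda(D)=0$.

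Consequently $\lambda^2\le2\tau Q$ for some constant $\tau\geq0$. For rational $\varepsilon>0$, put $L_\varepsilon=L+\varepsilon A$ and $Q_\varepsilon(D)=-D^2L_\varepsilon^2$. Then $Q_\varepsilon\ge2\varepsilon Q$, and the kernel of $Q_\varepsilon$ is spanned by the fibre. So there is a combination $D_\varepsilon$ of the $D_i$ such that $z-L_\varepsilon D_\varepsilon$ is orthogonal to all $L_\varepsilon D_i$. Lemma~\ref{snc}, applied to this cycle, gives $z^2\ge-Q_\varepsilon(D_\varepsilon)$. Moreover $Q_\varepsilon(D_\varepsilon)=-zL_\varepsilon D_\varepsilon=-\varepsilon\lambda(D_\varepsilon)$, so
\[
Q_\varepsilon(D_\varepsilon)^2\le2\tau\varepsilon^2Q(D_\varepsilon)\le\tau\varepsilon\,Q_\varepsilon(D_\varepsilon).
\]
Thus $z^2\ge-\tau\varepsilon$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\end{document}
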